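\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\begin{center}
{\huge On two conjectures about resistance-regular graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1mm}

\begin{abstract}
A connected graph is resistance-regular if the sum of the resistance distances from a vertex to all other vertices is the same for every vertex. Khan and Haidar (2026) showed that such a graph need not be regular, and made two conjectures on how its resistances control its degrees. The first states that a connected graph is regular if the rows of its resistance matrix are permutations of one another. The second states that, in a resistance-regular graph, the sum $S_2(u)$ of the squared resistance distances from $u$ increases strictly with the degree $d(u)$. We settle both. The first conjecture is true. More generally, in a resistance-regular graph of maximum degree $\Delta$, every vertex that minimizes the sum of its $\Delta$ smallest nonzero resistance distances has degree $\Delta$. The second conjecture is false. For every odd $g\ge1$ there are infinitely many resistance-regular graphs whose vertex set splits into two halves $V_1,V_2$ such that
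\[
d(u)=d(v)+g\quad\text{and}\quad S_2(u)<S_2(v)\qquad\text{for all }u\in V_1,\ v\in V_2 .
\]
The proofs use an energy estimate between a vertex and a set, and a blow-up construction governed by a Pell equation.
\end{abstract}

\section{Introduction}

Let $G$ be a connected graph of order $n\ge 2$, viewed as an electrical network with a unit resistor on each edge. The \emph{resistance distance} $r_G(u,v)$, introduced by Klein and Randi\'c~\cite{KR}, is the effective resistance between the vertices $u$ and $v$. These numbers form the \emph{resistance matrix} $R_G$. Up to the factor $2|E(G)|$, they are also the commute times of the simple random walk on $G$~\cite{CRRST}. For a vertex $u$, put
\[
S_1(u)=\sum_{v\in V(G)}r_G(u,v),\qquad S_2(u)=\sum_{v\in V(G)}r_G(u,v)^2 .
\]
The graph $G$ is \emph{resistance-regular} if $S_1$ is constant.

This notion is due to Zhou, Wang and Bu~\cite{ZWB}. They showed that it is equivalent to the Moore--Penrose inverse of the Laplacian having constant diagonal, and also to a local form of Foster's theorem~\cite{Foster}. The class contains all connected walk-regular graphs~\cite{GM}, and hence all connected vertex-transitive and distance-regular graphs. It appears again in discrete geometry as the class of graphs of constant resistance curvature; see Devriendt and Lambiotte~\cite{DL} and Devriendt, Ottolini and Steinerberger~\cite{DOS}.

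Zhou, Wang and Bu asked whether a resistance-regular graph must be regular. Recently, Khan and Haidar~\cite{KH} answered this in the negative with several infinite families of examples. They suggested that regularity does follow if all vertices have the same multiset of resistance distances.

\begin{conjecture}[{\cite[Conjecture 7.2]{KH}}]\label{conj:rows}
Let $G$ be a connected graph. If the rows of $R_G$ are permutations of one another, then $G$ is regular.
\end{conjecture}

They proved that the maximum and minimum degrees of such a graph differ by at most one. They also proposed a stronger statement, according to which the second moment of a row already detects the degree.

\begin{conjecture}[{\cite[Conjecture 7.6]{KH}}]\label{conj:moment}
In a resistance-regular graph $G$, the quantity $S_2(u)$ is a strictly increasing function of the degree $d_G(u)$.
\end{conjecture}

Conjecture~\ref{conj:moment} implies Conjecture~\ref{conj:rows}. It was proved in~\cite{KH} in several cases, including graphs with three distinct nonzero Laplacian eigenvalues, and it holds for all the examples found there. Its analogue for weighted graphs was shown there to fail.

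In this paper we prove Conjecture~\ref{conj:rows} and disprove Conjecture~\ref{conj:moment}. Let $T_j(u)$ be the sum of the $j$ smallest resistance distances from $u$ to the other vertices. We first show that, in any connected graph, a vertex $u$ minimizing $T_j$ satisfies
\[
T_j(u)\ge\frac{2j^2}{(j+1)\,d_G(u)} .
\]
When $G$ is resistance-regular and $j$ is its maximum degree, this forces $u$ to have maximum degree, and Conjecture~\ref{conj:rows} follows.

We then construct resistance-regular simple graphs with two degrees, differing by any prescribed odd number, in which the vertices of larger degree have the smaller value of $S_2$. The construction uses two techniques that Khan and Haidar~\cite{KH} applied to resistance-regular graphs: block diagonalization by the characters of an abelian group, and blow-ups of vertices into modules. The additional step is to choose the two types of module so that their spectra differ in just one repeated eigenvalue. Resistance-regularity then reduces to a Pell equation.

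Section~2 fixes the notation and collects the standard facts that we need. Section~3 contains the energy estimate, and Section~4 the proof of Conjecture~\ref{conj:rows}. The counterexamples to Conjecture~\ref{conj:moment} are constructed in Section~5. Section~6 lists the questions that remain.

\section{Preliminaries}

Graphs are finite, simple and undirected. We write $N_G(u)$ and $d_G(u)$ for the neighborhood and degree of $u$, and $\Delta(G)$ for the maximum degree. The vector $e_u$ is the indicator of a vertex $u$, the vector $\one_B$ is the indicator of a set $B$, and $\one$ and $J$ are the all-ones vector and matrix.

Let $G$ be connected of order $n\ge2$, with Laplacian matrix $L_G$. Its Moore--Penrose inverse $L_G^+$ is symmetric and satisfies
\[
L_GL_G^+=I-\frac1nJ,\qquad L_G^+\one=0 .
\]
The resistance distance is given by~\cite{KR}
\begin{equation}\label{eq:res}
r_G(u,v)=(L_G^+)_{uu}+(L_G^+)_{vv}-2(L_G^+)_{uv}.
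\end{equation}
In particular,
\begin{equation}\label{eq:quadratic}
x^{\top}L_G^+x=-\frac12\,x^{\top}R_Gx\qquad\text{whenever }\one^{\top}x=0 .
\end{equation}

\begin{definition}
For $p\in\{1,2\}$ and $u\in V(G)$, let $\mu_p(G,u)$ be the $(u,u)$ entry of $(L_G^+)^p$.
\end{definition}

\begin{definition}
For $1\le j\le n-1$ and $u\in V(G)$, let
\[
T_j(u)=\min\Bigl\{\sum_{v\in B}r_G(u,v):\ B\subseteq V(G)\setminus\{u\},\ |B|=j\Bigr\}.
\]
\end{definition}

The next proposition is known~\cite{KH,ZWB}. We include its short proof.

\begin{proposition}\label{prop:basic}
A connected graph $G$ is resistance-regular if and only if $\mu_1(G,u)$ does not depend on $u$. If this common value is $\gamma$, then every vertex $u$ satisfies
\begin{equation}\label{eq:foster}
\sum_{v\in N_G(u)}r_G(u,v)=2-\frac2n
\end{equation}
and
\begin{equation}\label{eq:S2}
S_2(u)=4n\gamma^2+4\mu_2(G,u).
\end{equation}
\end{proposition}

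\begin{proof}
Summing \eqref{eq:res} over $v$ gives $S_1(u)=n\mu_1(G,u)+\operatorname{tr}L_G^+$, which proves the equivalence. If the diagonal of $L_G^+$ is constantly $\gamma$, then $r_G(u,v)=2\bigl(\gamma-(L_G^+)_{uv}\bigr)$. The sum of this expression over $v\in N_G(u)$ is $2(L_GL_G^+)_{uu}=2-2/n$. Squaring the expression, summing over all $v$ and using $L_G^+\one=0$ gives \eqref{eq:S2}.
\end{proof}

We also use Lagrange's theorem on the Pell equation; see, for example,~\cite[Section 7.8]{NZM}.

\begin{proposition}\label{prop:pell}
If a positive integer $N$ is not a square, then $w^2-Nz^2=1$ has infinitely many solutions in positive integers $w,z$.
\end{proposition}

\section{An energy estimate between a vertex and a set}

Suppose that a unit current enters at $u$ and leaves in equal amounts through the vertices of a set $B$. Its energy is at least $1/d_G(u)$, since the whole current has to pass through the edges at $u$. The following lemma expresses this standard observation in terms of resistance distances.

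\begin{lemma}\label{lem:energy}
Let $G$ be a connected graph, let $u\in V(G)$, and let $B\subseteq V(G)\setminus\{u\}$ have $j\ge1$ elements. Then
\[
\frac1j\sum_{v\in B}r_G(u,v)-\frac1{2j^2}\sum_{v\in B}\sum_{w\in B}r_G(v,w)\ge\frac1{d_G(u)} .
\]
\end{lemma}

\begin{proof}
Put $x=e_u-\frac1j\one_B$ and $\phi=L_G^+x$. Since $\one^{\top}x=0$, we have $L_G\phi=x$. By \eqref{eq:quadratic}, the left-hand side of the claimed inequality equals $x^{\top}L_G^+x=\phi^{\top}L_G\phi$. The Cauchy--Schwarz inequality for the positive semidefinite matrix $L_G$ gives
\[
1=(e_u^{\top}x)^2=(e_u^{\top}L_G\phi)^2\le(e_u^{\top}L_Ge_u)(\phi^{\top}L_G\phi)=d_G(u)\,\phi^{\top}L_G\phi .\qedhere
\]
\end{proof}

The double sum in Lemma~\ref{lem:energy} can be bounded from below when $u$ and $B$ are chosen extremally.

\begin{lemma}\label{lem:extremal}
Let $G$ be a connected graph of order $n$, let $1\le j\le n-1$, and let $u$ be any vertex at which $T_j$ attains its minimum. Then
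\[
T_j(u)\ge\frac{2j^2}{(j+1)\,d_G(u)} .
\]
\end{lemma}

\begin{proof}
Write $T=T_j(u)$, and choose a set $B\subseteq V(G)\setminus\{u\}$ of size $j$ with $\sum_{v\in B}r_G(u,v)=T$. For each $v\in B$, the set $(B\cup\{u\})\setminus\{v\}$ has $j$ elements and does not contain $v$. Hence
\[
r_G(v,u)+\sum_{w\in B}r_G(v,w)\ge T_j(v)\ge T .
\]
Adding these $j$ inequalities, we obtain
\[
\sum_{v\in B}\sum_{w\in B}r_G(v,w)\ge(j-1)T .
\]
Lemma~\ref{lem:energy} now yields
\[
\frac1{d_G(u)}\le\frac Tj-\frac{(j-1)T}{2j^2}=\frac{(j+1)T}{2j^2}.\qedhere
\]
\end{proof}

Equality holds in Lemma~\ref{lem:extremal} for the complete graph $K_{j+1}$, in which all nonzero resistance distances are $2/(j+1)$.

\section{Graphs whose resistance rows are permutations of one another}

We now compare the lower bound of Lemma~\ref{lem:extremal} with the upper bound supplied by \eqref{eq:foster}.

\begin{theorem}\label{thm:minimizer}
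Let $G$ be a resistance-regular graph with maximum degree $\Delta$. Then every vertex at which $T_\Delta$ attains its minimum has degree $\Delta$.
\end{theorem}

\begin{proof}
Let $u$ minimize $T_\Delta$, and let $v$ be a vertex of degree $\Delta$. By \eqref{eq:foster},
\[
T_\Delta(u)\le T_\Delta(v)\le\sum_{w\in N_G(v)}r_G(v,w)<2 .
\]
Lemma~\ref{lem:extremal} with $j=\Delta$ therefore gives
\[
d_G(u)\ge\frac{2\Delta^2}{(\Delta+1)\,T_\Delta(u)}>\frac{\Delta^2}{\Delta+1}>\Delta-1 .
\]
Since $d_G(u)$ is an integer, it equals $\Delta$.
\end{proof}

\begin{corollary}\label{cor:rows}
Let $G$ be a connected graph. If the rows of $R_G$ are permutations of one another, then $G$ is regular.
\end{corollary}

\begin{proof}
Both $S_1(u)$ and $T_{\Delta(G)}(u)$ depend only on the multiset of entries in the row of $u$, so both are constant. Thus $G$ is resistance-regular and every vertex minimizes $T_{\Delta(G)}$. By Theorem~\ref{thm:minimizer}, every vertex has degree $\Delta(G)$.
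\end{proof}

This proves Conjecture~\ref{conj:rows}. Equivalently, a connected graph is regular whenever all its vertices have the same multiset of commute times.

\section{The second resistance moment}

In this section we disprove Conjecture~\ref{conj:moment}. We start with a regular graph having two classes of vertices, on which $\mu_1$ and $\mu_2$ are ordered in opposite ways. We then blow it up, giving slightly more edges to the class with the larger $\mu_1$. This removes the difference in $\mu_1$ exactly and keeps the sign of the difference in $\mu_2$.

\subsection{The base graph}

For $k\ge2$, let $X=\Z_2\times\Z_2\times\Z_k$. Define two $k$-regular Cayley graphs on $X$ as follows.
\begin{itemize}
\item In $H_1$, the neighbors of $(x,y,z)$ are $(x+1,y,z)$ and the vertices $(x,y,z')$ with $z'\ne z$.
\item In $H_2$, the neighbors of $(x,y,z)$ are the vertices $(x,y+1,z')$ with $z'\in\Z_k$.
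\end{itemize}
Let $B_k$ consist of disjoint copies of $H_1$ and $H_2$, with vertex sets $X_1$ and $X_2$, together with the perfect matching that joins the two copies of each element of $X$. The graph $B_k$ is connected and $(k+1)$-regular, and it has $8k$ vertices.

\begin{lemma}\label{lem:base}
For $p\in\{1,2\}$, the function $\mu_p(B_k,\cdot)$ is constant on $X_1$ and on $X_2$. Let $\varepsilon_p(k)$ be its value on $X_1$ minus its value on $X_2$. Then
\[
\varepsilon_1(k)=\frac{(k-1)(k^2-8k-2)}{4k(3k+1)(k^2+4k+2)}\qquad\text{and}\qquad\varepsilon_2(k)<0 .
\]
\end{lemma}

\begin{proof}
The characters of $X$ are
\[
\chi(x,y,z)=(-1)^{\alpha x+\beta y}e^{2\pi\mathrm i\,tz/k},\qquad\alpha,\beta\in\{0,1\},\quad t\in\Z_k .
\]
Each is an eigenvector of both $L_{H_1}$ and $L_{H_2}$. The respective eigenvalues are
\[
(a,b)=\begin{cases}(2\alpha,\ 2k\beta)&\text{if }t=0,\\(k+2\alpha,\ k)&\text{if }t\ne0.\end{cases}
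\]
The copies of the vectors $\chi/\sqrt{4k}$ supported on $X_1$ and on $X_2$ form an orthonormal basis. In this basis $L_{B_k}$ is the direct sum of the blocks
\[
M_\chi=\begin{pmatrix}a+1&-1\\-1&b+1\end{pmatrix}.
\]
Since $|\chi|=1$ everywhere, it follows that
\[
\mu_p(B_k,u)=\frac1{4k}\sum_\chi\bigl((M_\chi^+)^p\bigr)_{ii}\qquad\text{for }u\in X_i .
\]
This proves the first assertion.

If $(a,b)=(0,0)$, the two diagonal entries of $(M_\chi^+)^p$ are equal. Otherwise $D=ab+a+b$ is positive and
\[
M_\chi^{-1}=\frac1D\begin{pmatrix}b+1&1\\1&a+1\end{pmatrix}.
\]
The first diagonal entry minus the second is then $(b-a)/D$ for $M_\chi^{-1}$, and $(b-a)(a+b+2)/D^2$ for $M_\chi^{-2}$. The characters with $a\ne b$ contribute as follows.
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
(a,b)&\text{number of characters}&p=1&p=2\\\hline
(2,0)&1&-1&-2\\
(0,2k)&1&1&1+\dfrac1k\\
(2,2k)&1&\dfrac{k-1}{3k+1}&\dfrac{(k-1)(k+2)}{(3k+1)^2}\\
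(k+2,k)&2(k-1)&-\dfrac2{k^2+4k+2}&-\dfrac{4(k+2)}{(k^2+4k+2)^2}
\end{array}
\]
Therefore
\[
4k\,\varepsilon_1(k)=\frac{k-1}{3k+1}-\frac{4(k-1)}{k^2+4k+2},
\]
which is the stated formula. For $p=2$, we discard the negative last row and use $4(k-1)(k+2)<(3k+1)^2$ to get
\[
4k\,\varepsilon_2(k)<-1+\frac1k+\frac14<0 .\qedhere
\]
\end{proof}

\subsection{The blow-up}

Let $B$ be a graph, and let a graph $F_x$ be given for each $x\in V(B)$. The corresponding \emph{blow-up} of $B$ is obtained from the disjoint union of the graphs $F_x$ by adding all edges between $F_x$ and $F_{x'}$ whenever $xx'\in E(B)$. If every $F_x$ is a copy of one graph $F$, the blow-up is the lexicographic product $B[F]$. We need the following standard decomposition.

\begin{lemma}\label{lem:blowup}
Let $B$ be a connected $d$-regular graph with $d\ge1$. For each $x\in V(B)$, let $F_x$ be a vertex-transitive graph of order $s$ with Laplacian eigenvalues $0=\lambda_1(F_x)\le\dots\le\lambda_s(F_x)$. Then the blow-up $G$ is connected, and for $u\in V(F_x)$ and $p\in\{1,2\}$,
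\[
\mu_p(G,u)=\frac{\mu_p(B,x)}{s^{p+1}}+\frac1s\sum_{l=2}^s\frac1{\bigl(sd+\lambda_l(F_x)\bigr)^p}.
\]
\end{lemma}

\begin{proof}
The graph $G$ is connected because $B$ is connected and has an edge. Let $W_0$ be the space of functions that are constant on each $V(F_x)$. Let $W_x$ be the space of functions that are supported on $V(F_x)$ and have sum zero. These spaces are mutually orthogonal, span $\mathbb R^{V(G)}$, and are invariant under $L_G$.

On $W_0$ the matrix $L_G$ acts as $sL_B$. This space contributes $s^{-p}(L_B^+)^p\otimes\frac1sJ$ to $(L_G^+)^p$, which gives the first term. On $W_x$ the matrix $L_G$ acts as $sdI+L_{F_x}$. This space contributes a matrix supported on $V(F_x)\times V(F_x)$, with trace $\sum_{l\ge2}(sd+\lambda_l(F_x))^{-p}$. That matrix commutes with the automorphisms of $F_x$, so its $s$ diagonal entries are equal. This gives the second term.
\end{proof}

\begin{lemma}\label{lem:criterion}
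Let $k\ge2$ and $g\ge1$ be integers. Let $F$ be a vertex-transitive graph of order $m$ and degree $f$, and put $q=(k+1)m+f$. Let $G$ be the blow-up of $B_k$ in which each vertex of $X_1$ is replaced by $F[K_{g+1}]$ and each vertex of $X_2$ by $F[\overline{K}_{g+1}]$. Denote by $V_i$ the set of vertices of $G$ arising from $X_i$. If
\begin{equation}\label{eq:conic}
\varepsilon_1(k)\,q(q+1)=g\,m^2,
\end{equation}
then $G$ is resistance-regular, and all $u\in V_1$ and $v\in V_2$ satisfy
\[
d_G(u)=d_G(v)+g\qquad\text{and}\qquad S_2(u)<S_2(v).
\]
\end{lemma}

\begin{proof}
Put $c=g+1$ and $s=cm$. The graphs $F[K_c]$ and $F[\overline K_c]$ are vertex-transitive of order $s$, with degrees $cf+g$ and $cf$. Since $s(k+1)+cf=cq$, we have $d_G(u)=cq+g$ and $d_G(v)=cq$.

On the functions that are constant on each of the $m$ fibers of size $c$, the Laplacians of $F[K_c]$ and $F[\overline K_c]$ both act as $cL_F$. On the orthogonal complement, which has dimension $mg$, they act as the scalars $cf+c$ and $cf$, respectively. The eigenvalues coming from $cL_F$ cancel when we subtract the two expressions given by Lemma~\ref{lem:blowup}. Hence
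\begin{equation}\label{eq:difference}
\mu_p(G,u)-\mu_p(G,v)=\frac{\varepsilon_p(k)}{(cm)^{p+1}}-\frac{g}{c^{p+1}}\left(\frac1{q^p}-\frac1{(q+1)^p}\right).
\end{equation}
For $p=1$, the right-hand side is
\[
\frac1{c^2}\left(\frac{\varepsilon_1(k)}{m^2}-\frac g{q(q+1)}\right),
\]
which vanishes by \eqref{eq:conic}. As $u\in V_1$ and $v\in V_2$ are arbitrary, $\mu_1(G,\cdot)$ is constant, and $G$ is resistance-regular by Proposition~\ref{prop:basic}. For $p=2$, the right-hand side of \eqref{eq:difference} is negative because $\varepsilon_2(k)<0$. Thus $S_2(u)<S_2(v)$ by \eqref{eq:S2}.
\end{proof}

\subsection{The counterexamples}

Condition \eqref{eq:conic} involves only the order and the degree of $F$. The next lemma provides graphs that satisfy it.

\begin{lemma}\label{lem:pell}
Let $d$ be a positive integer, and let $\rho$ be a rational number with $d^2<\rho<(d+1)^2$ that is not the square of a rational number. Then for infinitely many $m$ there is a vertex-transitive graph of order $m$ whose degree $f$ satisfies
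\[
(dm+f)(dm+f+1)=\rho\,m^2 .
\]
\end{lemma}

\begin{proof}
Write $\rho=P/Q$ with positive integers $P$ and $Q$. Then $16PQ$ is not a square, so by Proposition~\ref{prop:pell} the equation
\[
w^2-16PQz^2=1
\]
has positive solutions with $z$ arbitrarily large. In each of them $w$ is odd. Set $q=(w-1)/2$ and $m=2Qz$. Then
\[
q(q+1)=\frac{w^2-1}4=4PQz^2=\rho\,m^2 .
\]
As $z$ grows, $q/m$ tends to $\sqrt\rho\in(d,d+1)$. Hence $f=q-dm$ satisfies $0<f<m$ for all large $z$. Since $m$ is even, there is an $f$-regular Cayley graph on $\Z_m$. Indeed, take the connection set $\{\pm1,\dots,\pm\lfloor f/2\rfloor\}$, and add $m/2$ if $f$ is odd.
\end{proof}

\begin{theorem}\label{thm:counter}
For every odd integer $g\ge1$, there are infinitely many resistance-regular graphs $G$ with a partition $V(G)=V_1\cup V_2$ into two sets of equal size such that
\[
d_G(u)=d_G(v)+g\qquad\text{and}\qquad S_2(u)<S_2(v)
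\]
for all $u\in V_1$ and $v\in V_2$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:criterion} and~\ref{lem:pell}, it suffices to find $k\ge 2$ such that
\[
\rho=\frac g{\varepsilon_1(k)}=\frac{4gk(3k+1)(k^2+4k+2)}{(k-1)(k^2-8k-2)}
\]
lies strictly between $(k+1)^2$ and $(k+2)^2$ and is not the square of a rational number.

\medskip
\noindent\textbf{Case 1.} Suppose that $g=1$, and take $k=21$. Then $\rho=708288/1355$, and
\[
22^2\cdot1355=655820<708288<716795=23^2\cdot1355 .
\]
The exponent of the prime $5$ in $\rho$ is $-1$, so $\rho$ is not a square.

\medskip
\noindent\textbf{Case 2.} Suppose that $g\ge3$, and take $k=12g+10\ge46$. Then $\rho=P/Q$, where
\[
P=k(k-10)(3k+1)(k^2+4k+2),\qquad Q=3(k-1)(k^2-8k-2)>0 .
\]
Expanding, we find
\begin{align*}
P-(k+1)^2Q&=4k^4-87k^3-113k^2-50k-6,\\
(k+2)^2Q-P&=2k^4+42k^3+68k^2+116k+24 .
\end{align*}
Both expressions are positive for $k\ge46$, so $(k+1)^2<\rho<(k+2)^2$. Moreover, each of $k$, $k^2+4k+2$ and $k^2-8k-2$ is congruent to $2$ modulo $4$, while $g$, $k-1$ and $3k+1$ are odd. The exponent of the prime $2$ in $\rho$ is therefore $3$, and $\rho$ is not a square.
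\end{proof}

Theorem~\ref{thm:counter} disproves Conjecture~\ref{conj:moment}. It also shows that the conjecture cannot be repaired by requiring the two degrees to differ by a large constant.

\section{Concluding remarks}

We have settled the two conjectures of Khan and Haidar~\cite{KH} stated in the introduction. A connected graph whose vertices all have the same multiset of resistance distances is regular (Corollary~\ref{cor:rows}). In a resistance-regular graph, however, the second resistance moment can decrease with the degree (Theorem~\ref{thm:counter}). The proof of the first result uses only two statistics of each row of $R_G$, namely its sum and the sum of its $\Delta(G)$ smallest nonzero entries.

Two questions are not answered here. Conjecture~\ref{conj:moment} would have implied that a connected graph is regular whenever $S_1$ and $S_2$ are both constant. Our examples have nonconstant $S_2$, so this weaker statement remains open. Also, the graphs of Theorem~\ref{thm:counter} come from solutions of Pell equations and are large. It would be interesting to find the least order of a counterexample to Conjecture~\ref{conj:moment}.

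\end{document}
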